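\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bO}{\mathbf{O}}
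\newcommand{\bl}{{\boldsymbol{\ell}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\MSA}{MSA}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Euclidean minimal spanning acycles]{The Exact Range of the Central Limit Theorem for Euclidean Minimal Spanning Acycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the minimal $k$-spanning acycle of the Alpha-Delaunay complex on Poisson points in a cube of volume $n$ in $\R^d$. For $2\le k\le d$ and non-decreasing $\phi\ge0$, we prove that its $\phi$-weight can be centred and scaled to a normal limit if and only if $\phi(t)=o(t^{d/(2d+2)})$. For power weights at and above this threshold we identify the limit. It is built from empty paraboloids at the facets of the cube and has a power tail. In particular, the total weight of the acycle has infinite mean, is of order $n^{1+1/d}$ and is not asymptotically normal. This corrects and completes a theorem of Skraba and Yogeshwaran. Sums of birth times have the same threshold, whereas sums of lifetimes are asymptotically normal for weights growing like $e^{o(t^d)}$. The limit theorems do not require monotone weights, and they also hold for a fixed number of uniform points.
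\end{abstract}

\maketitle

\section{Introduction}

Let $\cP$ be a Poisson process of unit intensity in $\R^d$, $d\ge2$, and let $\cP_n$ be the set of its points in the cube $W_n=[0,n^{1/d}]^d$. Kesten and Lee \cite{KL} proved that, for every $p>0$, the sum of the $p$-th powers of the edge lengths of the minimal spanning tree on $\cP_n$ is asymptotically normal. Alexander \cite{Al} treated the total length in the plane independently. Spanning acycles, which go back to Kalai \cite{Ka}, play the role of spanning trees among the $k$-faces of a simplicial complex, and minimal ones record the death times of persistent homology \cite{HS,STY}. Skraba and Yogeshwaran \cite{SY} studied minimal spanning acycles of the Alpha-Delaunay complex on $\cP_n$, and stated a central limit theorem (CLT) for all $k$ and all strictly increasing weights of polynomial growth. In this article we find exactly which monotone weights give a Gaussian limit. For $k\ge2$ the answer differs both from the answer for trees and from the statement in \cite{SY}: the weight $t^p$ gives a Gaussian limit only when $p<d/(2d+2)$. We also find the limit for every other $p$.

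Section \ref{s:main} contains the model, the results, a comparison with earlier work and an outline of the proofs. Section \ref{s:prelim} collects the topological and probabilistic tools. The proofs are in Section \ref{s:proofs}, apart from two computations with circumradii, which are in the appendix.

\subsection{Model and main results}\label{s:main}
Homology is taken over an arbitrary fixed field. Other intensities of $\cP$ reduce to unit intensity by scaling.

\subsubsection*{\bf Delaunay complex.}
For a finite set $\X\subset\R^d$ and $x\in\X$, let $\Vor_\X(x)$ be the set of points of $\R^d$ that are at least as close to $x$ as to any other point of $\X$. The \emph{Delaunay complex} $\cD(\X)$ is the nerve of these cells. As in \cite{SY}, a face $\sigma$ has the \emph{Alpha weight}
\[
w(\sigma)=\min\Big\{t\ge0:\ \bigcap_{x\in\sigma}\big(\bar B(x,t)\cap\Vor_\X(x)\big)\neq\emptyset\Big\}.
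\]
This is the radius of the smallest sphere through $\sigma$ with no point of $\X$ inside. Throughout, $B(x,t)$ is an open ball and $\bar B(x,t)$ is a closed ball.

\subsubsection*{\bf Minimal spanning acycles.}
For $1\le k\le d$, a \emph{$k$-spanning acycle} is a set of $k$-faces whose boundaries form a basis of the $(k-1)$-boundaries of $\cD(\X)$. Let $\MSA_k$ be one of least total weight. For $\phi:(0,\infty)\to\R$, the weighted sums of death times, birth times and lifetimes are
\[
\bM_k^\phi(\X)=\sum_{\sigma\in\MSA_k}\phi(w(\sigma)),\qquad
\bB_k^\phi(\X)=\sum_{\substack{\dim\sigma=k\\ \sigma\notin\MSA_k}}\phi(w(\sigma)),\qquad
\bL_k^\phi=\bM_k^\phi-\bB_{k-1}^\phi,
\]
with $\bB_0^\phi=0$. Weights may be tied, but these sums do not depend on the choice of $\MSA_k$. The statistic $\bL_1^\phi=\bM_1^\phi$ is that of the minimal spanning tree. We call $\phi$ \emph{regulated} if it has finite one-sided limits at every point, including a right limit at $0$. All non-negative non-decreasing functions are regulated, and so are all continuous functions on $[0,\infty)$.

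\subsubsection*{\bf The Gaussian regime.}
Set
\[
p_c=\frac{d}{2d+2},\qquad t_n=n^{1+1/d},\qquad\text{so that}\quad t_n^{p_c}=\sqrt n .
\]
We write $\Rightarrow$ for convergence in distribution and $G$ for a standard normal variable.

\begin{theorem}\label{t:clt}
Let $\phi$ be regulated.
\begin{enumerate}
\item Let $\bH=\bM_k$ or $\bH=\bB_{k-1}$, where $2\le k\le d$. If $\phi(t)=o(t^{p_c})$ as $t\to\infty$, then there is $\sigma^2=\sigma^2(\bH,\phi)<\infty$ such that
\begin{equation}\label{e:clt}
n^{-1}\Var\bH^\phi(\cP_n)\to\sigma^2,\qquad n^{-1/2}\big(\bH^\phi(\cP_n)-\E\bH^\phi(\cP_n)\big)\Rightarrow\sigma G .
\end{equation}
\item Conversely, let $\bH$ be as in \textup{(i)} and let $\phi\ge0$ be non-decreasing. If there are $a_n\in\R$ and $b_n>0$ with $(\bH^\phi(\cP_n)-a_n)/b_n\Rightarrow G$, then $\phi(t)=o(t^{p_c})$.
\item For $\bH=\bL_k$, $1\le k\le d$, \eqref{e:clt} holds whenever $\log^+|\phi(t)|=o(t^d)$.
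\end{enumerate}
In \textup{(i)} and \textup{(iii)}, $\sigma^2>0$ whenever $\phi$ is not almost everywhere constant.
\end{theorem}

\subsubsection*{\bf The limit at and above the threshold.}
Let $\Pi$ be a Poisson process of unit intensity on $[0,1]^{d-1}\times[0,\infty)$, with points written $(u,h)$. For an affinely independent set $\tau=\{(u_i,h_i):0\le i\le d\}$, exactly one function of the form
\[
q_\tau(u,h)=|u|^2-2\langle a,u\rangle+2rh+b
\]
vanishes on $\tau$. We call $\tau\subset\Pi$ a \emph{cap} if $r=r(\tau)>0$ and $q_\tau\ge0$ on $\Pi$. Thus a cap lies on a downward paraboloid with no point of $\Pi$ below it. Let $s(\tau)$ be the number of negative entries in the solution $\lambda$ of
\[
\sum_i\lambda_i=0,\qquad\sum_i\lambda_iu_i=0,\qquad\sum_i\lambda_ih_i=-r .
\]
Take independent copies $\Pi_1,\dots,\Pi_{2d}$ of $\Pi$, one for each facet of the cube, and define
\begin{gather}
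\xi_k=\sum_{i=1}^{2d}\ \sum_{\tau\text{ cap of }\Pi_i}\binom{s(\tau)-1}{d-k}\delta_{r(\tau)},\notag\\
Z_{k,p}=\lim_{\delta\downarrow0}\Big(\int_{(\delta,\infty)}r^p\,\xi_k(dr)-\E\int_{(\delta,1]}r^p\,\xi_k(dr)\Big).\label{e:Z}
\end{gather}
We shall see that this limit exists in probability for $p\ge p_c$. The constant $\sigma^2(\bH,\phi)$ in the next theorem is defined in Proposition \ref{p:inner}.

\begin{theorem}\label{t:heavy}
Let $\bH=\bM_k$ or $\bH=\bB_{k-1}$, where $2\le k\le d$. Let $\phi$ be regulated and regularly varying at infinity with index $p\ge p_c$. Suppose that $\sqrt n/\phi(t_n)\to\gamma\in[0,\infty)$, which holds with $\gamma=0$ if $p>p_c$. Put $a_n=\E\bH^{\phi\1_{(0,t_n]}}(\cP_n)$. Then
\[
\frac{\bH^\phi(\cP_n)-a_n}{\phi(t_n)}\Rightarrow Y:=\gamma\,\sigma(\bH,\phi)\,G+Z_{k,p},
\]
with $G$ independent of $Z_{k,p}$. Moreover, $\Prob(Y>x)\asymp x^{-1/p}$ as $x\to\infty$.
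\end{theorem}

Together, the two theorems give the limit for every power weight. For large powers no centring is needed.

\begin{cor}\label{c:power}
Let $\bH$ be as in Theorem \ref{t:heavy} and let $\phi(t)=t^p$, $p>0$. For all $n\ge1$ and $q>0$, the $q$-th moment of $\bH^\phi(\cP_n)$ is finite if and only if $pq<1$. If $p>d/(d+1)$, and in particular for the total weight $p=1$, then
\[
n^{-p(1+1/d)}\,\bH^\phi(\cP_n)\Rightarrow\int_{(0,\infty)}r^p\,\xi_k(dr)<\infty .
\]
\end{cor}

\begin{theorem}\label{t:binomial}
Let $\X_n$ consist of $n$ independent uniform points in $W_n$. The limits in distribution in Theorem \ref{t:clt}\textup{(i), (iii)} and Theorem \ref{t:heavy} hold for $\bH^\phi(\X_n)$, with the same centring and scaling constants and with $\sigma^2$ replaced by a constant $\tilde\sigma^2$. This constant is positive whenever $\phi$ is not almost everywhere constant. Theorem \ref{t:clt}\textup{(ii)} also holds for $\X_n$.
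\end{theorem}

The closest earlier result is \cite[Theorem 1.3]{SY}; our references to \cite{SY} are to its arXiv version. It asserts \eqref{e:clt} for $\bM_k^\phi$ and $\bB_k^\phi$ when $\phi$ is strictly increasing with $\phi(t)\le Ct^p$ for some $p>0$, and for $\bL_k^\phi$ when $k<d$ and $\phi(t)=t$. Theorem \ref{t:clt} confirms and extends the assertions about trees and lifetimes. It shows that the remaining assertions are true precisely when $\phi(t)=o(t^{p_c})$. The step of \cite{SY} that fails is the tail bound for weights in Proposition 3.13 there. Its cone argument controls only the part of a Voronoi cell inside the window, while Alpha weights also depend on the part outside. If one omits from the sums the faces whose smallest empty circumsphere is centred outside $W_n$, then the CLT does hold for all the weights considered in \cite{SY}, by Propositions \ref{p:inner} and \ref{p:var} below. We use no result of \cite{SY}, but the idea of controlling add-one costs by matroid exchange comes from \cite{STY,SY}.

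CLTs for Betti numbers and persistent Betti numbers at fixed radii are proved in \cite{YSA,HST,KP,Ta}, and laws of large numbers for persistence diagrams in \cite{HST,DP}. They do not see the threshold, because the faces responsible for it have diverging weights and create and destroy classes at the same instant. The effect of the boundary on the longest Delaunay edge is studied in \cite{AFMM}. Empty paraboloids of a fixed curvature appear in the scaling limits of random convex hulls \cite{CSY}; here the curvature is the quantity being summed. We do not address rates of convergence, for which see \cite{CS,LPY} in the case of trees. Nor do we treat Delaunay-\v Cech weights or windows other than cubes.

\subsubsection*{\bf Discussion of proofs.}
Write $L=n^{1/d}$. The points nearest to a facet of $W_n$ lie at heights of order $L^{1-d}$ and at mutual distances of order $L$. A sphere through $d+1$ of them therefore has radius of order $L^2/L^{1-d}=t_n$. The threshold is where $\phi(t_n)$ reaches the size $\sqrt n$ of the bulk fluctuations. The proofs make this precise in five steps.
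\begin{enumerate}[label=(\arabic*)]
\item Discrete Morse theory writes each statistic as a sum over simplices with an empty smallest circumsphere. We split the sum according to whether the centre lies in $W_n$. When it does not, the coefficient of the simplex depends on that simplex alone.
\item In the inner part, adding a point changes only weights below a random level with light tails. This reduces the CLT to one for Betti numbers and face counts.
\item A ball meets the cube in a set that fills a fixed fraction of its bounding box. Sorting these boxes by their dyadic side lengths gives moment bounds for the outer part at every scale, including near the edges and corners of the cube.
\item At scale $t_n$ only thin slabs along the facets contribute, and there spheres converge to paraboloids.
\item If the limiting variance vanished, $\phi$ of the circumradius of a simplex would be a sum of functions each omitting one vertex. This forces $\phi$ to be constant.
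\end{enumerate}

\section{Preliminaries}\label{s:prelim}

Section \ref{s:intervals} recalls the structure of the Alpha filtration, Section \ref{s:split} introduces the inner and outer parts, and Section \ref{s:poisson} lists the facts we need about Poisson functionals. We abbreviate $W=W_n=[0,L]^d$ and put $\phi^*(t)=\sup_{(0,t]}|\phi|$. We write $|A|$ for the volume of $A$ and $\X(A)$ for the number of points of $\X$ in $A$. Constants $c,C>0$ never depend on $n$, and up to the end of Section \ref{s:facet} they depend only on $d$ unless otherwise indicated.

\subsection{Intervals of the Delaunay complex}\label{s:intervals}
Let $\cD(t)$ be the subcomplex of faces of weight at most $t$. Let $f_j(t)$ be its number of $j$-faces, $\beta_j(t)$ its unreduced $j$-th Betti number and $\rk_j(t)$ the rank of its $j$-th boundary map. Then
\begin{equation}\label{e:rank}
f_j(t)=\beta_j(t)+\rk_j(t)+\rk_{j+1}(t),\qquad\rk_0(t)=0 .
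\end{equation}
By the greedy algorithm, every minimal $k$-spanning acycle has $\rk_k(t)$ faces of weight at most $t$. Hence each of our statistics is the integral of $\phi$ against the jumps of a fixed linear combination of the functions $f_j$ and $\beta_j$.

By the nerve theorem, $\cD(t)$ is homotopy equivalent to $U_t=\bigcup_{x\in\X}\bar B(x,t)$ and to the \v Cech complex, which is the nerve of these balls. If $\X\subset W$, it is also homotopy equivalent to $U_t\cap W$. Indeed, projecting a common point of some of the balls onto $W$ gives a common point in $W$, so the nerve is unchanged.

For an affinely independent set $\tau$ with at least two points, let $B_\tau=B(z_\tau,R_\tau)$ be the ball bounded by its smallest circumsphere. Its centre lies in the affine hull of $\tau$. Call $\X$ \emph{generic} if its subsets of at most $d+1$ points are affinely independent and their radii $R_\tau$ are distinct. Our random sets are almost surely generic. In that case the barycentric coordinates of $z_\tau$ are non-zero. Let $s(\tau)$ be the number of negative ones, and let $\tau^+$ be the set of vertices with a positive one. We call $\tau\subset\X$ a \emph{Gabriel simplex} if $B_\tau\cap\X=\emptyset$.

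\begin{theorem}[Bauer and Edelsbrunner {\cite[Sections 2 and 4]{BE}}; see also {\cite[Section 2]{ENR}}]\label{t:BE}
Let $\X$ be generic. The faces of $\cD(\X)$ of positive dimension are partitioned into the intervals $\{\sigma:\tau^+\subset\sigma\subset\tau\}$, where $\tau$ runs over the Gabriel simplices. All faces in the interval of $\tau$ have weight $R_\tau$. If $s(\tau)\ge1$, then $\cD(R_\tau)$ collapses onto the subcomplex of faces of smaller weight.
\end{theorem}

\subsection{Inner and outer parts}\label{s:split}
From now on $\bH$ is one of $\bM_k$, $\bB_{k-1}$ with $2\le k\le d$, or $\bL_k$ with $1\le k\le d$.

\begin{lemma}\label{l:rep}
For generic $\X$ we have $\bH^\phi(\X)=\sum_\tau\omega(\tau)\phi(R_\tau)$, where the sum is over Gabriel simplices and the coefficients are as follows.
\begin{enumerate}
\item Let $s(\tau)=0$. For $\bM_k$, $\omega(\tau)$ is the indicator that $\beta_{k-1}$ drops at $R_\tau$. For $\bB_{k-1}$, it is the indicator that $\beta_{k-1}$ rises at $R_\tau$. For $\bL_k$, it is the difference of the two.
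\item Let $s(\tau)\ge1$. Then $\omega(\tau)=\binom{s(\tau)-1}{\dim\tau-k}$ for both $\bM_k$ and $\bB_{k-1}$, and $\omega(\tau)=0$ for $\bL_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=\dim\tau$ and $s=s(\tau)$. If $s=0$, a single $m$-face enters at time $R_\tau$. It either raises $\rk_m$ and lowers $\beta_{m-1}$, or raises $\beta_m$. If $s\ge1$, no Betti number changes and $f_j$ increases by $\binom s{m-j}$. By \eqref{e:rank}, Pascal's rule and downward induction on $j$, $\rk_j$ increases by $\binom{s-1}{m-j}$. By \eqref{e:rank} again, $f_{k-1}-\rk_{k-1}$ and $\rk_k$ increase by the same amount.
\end{proof}

For $\X\subset W$, call a Gabriel simplex \emph{inner} if $z_\tau\in W$ and \emph{outer} otherwise. Splitting the sum accordingly gives
\[
\bH^\phi=\bI^\phi+\bO^\phi .
\]
An outer simplex does not contain its centre in its convex hull, so $s(\tau)\ge1$. Its coefficient is therefore a function of $\tau$ alone, and $\bO^\phi=0$ when $\bH=\bL_k$. Inner simplices have radius at most $\diam W$, which is less than $t_n$ for large $n$. A statistic written without an argument is evaluated at $\cP_n$.

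\subsection{Poisson functionals}\label{s:poisson}
Let $D_xF(\X)=F(\X\cup\{x\})-F(\X)$. We use the Mecke formula and the Poincar\'e inequality $\Var F\le\int\E(D_xF)^2dx$; see \cite{LP}. As in \cite{LPS}, the latter also controls fourth moments. Suppose that $F\in L^4$, that $\|D_xF\|_4\le\Gamma$ for all $x$, and that $D_xF=0$ for $x$ outside a set of volume at most $V$, where $V\ge1$. Then
\begin{equation}\label{e:P4}
\|F-\E F\|_4\le3\Gamma\sqrt V .
\end{equation}
Indeed, for centred $F$ the Poincar\'e inequality for $F^2$ and for $F$ gives
\[
\|F\|_4^4=\Var(F^2)+(\Var F)^2\le V(8\Gamma^2\|F\|_4^2+2\Gamma^4)+V^2\Gamma^4 .
\]

The following form of a CLT of Penrose and Yukich \cite{PY} is due to Trinh.

\begin{theorem}[{\cite[Theorem 3.1]{Tr}}]\label{t:PY}
Let $F$ be a translation invariant functional of finite sets. Suppose that $\E|D_0F(\cP\cap A)|^4$ is bounded over cubes $A\ni0$. Suppose also that there is a random variable $D_\infty F$ such that $D_0F(\cP\cap A_j)\to D_\infty F$ almost surely for every sequence of cubes $A_j$ tending to $\R^d$. Then $F(\cP_n)$ satisfies \eqref{e:clt} for some $\sigma^2\in[0,\infty)$.
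\end{theorem}

\section{Proofs}\label{s:proofs}

Section \ref{s:det} is deterministic. The inner part is treated in Section \ref{s:inner}, and the outer part in Sections \ref{s:outer} and \ref{s:facet}. The main results are deduced in Sections \ref{s:mainproofs} and \ref{s:binomial}, except for the positivity of the variance, which is left to Section \ref{s:var}.

\subsection{Two deterministic lemmas}\label{s:det}
For $x\in W$ and $\X\subset W$, let $\rho=\rho(x,\X)$ be the supremum of the $t\le\diam W$ for which some $y\in W$ satisfies $|y-x|\le t$ and $B(y,t)\cap\X=\emptyset$.

\begin{lemma}\label{l:addone}
Let $\X\cup\{x\}\subset W$ be generic, with $x\notin\X$.
\begin{enumerate}
\item If $|\psi|\le\1_{(0,T]}$, then $|D_x\bH^\psi(\X)|+|D_x\bO^\psi(\X)|\le C\big(1+\X(\bar B(x,2T))\big)^{d+1}$. If also $\bar B(x,T)\subset W$, then $D_x\bO^\psi(\X)=0$.
\item Every inner simplex created or destroyed by adding $x$ has radius at most $\rho$, and $D_x\bI^\phi(\X)=D_x\bI^\psi(\X)$ for $\psi=\phi\1_{(0,\rho]}$.
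\end{enumerate}
\end{lemma}

\begin{proof}
A Gabriel simplex that is created or destroyed satisfies
\begin{equation}\label{e:changed}
x\in\bar B_\tau,\qquad B_\tau\cap\X=\emptyset .
\end{equation}

(i) If $R_\tau\le T$, then \eqref{e:changed} gives $z_\tau\in\bar B(x,T)$ and $\tau\subset\bar B(x,2T)$. This proves the claims about $\bO^\psi$. By Theorem \ref{t:BE}, it also shows that the two families of weighted $j$-faces of weight at most $T$ differ in at most $C(1+\X(\bar B(x,2T)))^{d+1}$ members. Regard the boundaries of these faces as weighted vectors in the chain space of the full simplex on $\X\cup\{x\}$. Inserting one weighted vector increases the function $\rk_j$ by the indicator of an interval, which runs from the weight of the vector until it enters the span of the others. So the multiset of jumps of $\rk_j$ gains at most one element and loses at most one. This bounds $D_x\bM_j^\psi$. The bound for $\bB_j^\psi$ follows, since $\bM_j^\psi+\bB_j^\psi$ is a sum over all $j$-faces.

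(ii) The first claim follows from \eqref{e:changed}. For the second we may assume $\X\ne\emptyset$. If a point $y\in W\cap\bar B(x,t)$ is not in $U_t(\X)$, then $t\le\rho$ by definition. So for $t>\rho$, adding $x$ changes neither $U_t\cap W$ nor any $\beta_j(t)$. By Lemma \ref{l:rep}, the inner simplices of radius greater than $\rho$ keep their coefficients.
\end{proof}

The next lemma takes the place of the cap coverings used for random polytopes \cite{BL}.

\begin{lemma}\label{l:box}
Let $B=B(z,R)$ meet $W$, with $z\notin W$. Let $J_1,\dots,J_d$ be the projections of $B\cap W$ to the coordinate axes. Then $|B\cap W|\ge|J_1|\cdots|J_d|/d!$. At least one $J_i$ contains $0$ or $L$, and any $J_i$ containing neither has the largest length among $J_1,\dots,J_d$.
\end{lemma}

\begin{proof}
Let $y$ be the point of $W$ nearest to $z$, and put $\eta^2=R^2-|y-z|^2$. For $t\in[0,L]$ let $e_i(t)=(t-z_i)^2-(y_i-z_i)^2$. Then $e_i(y_i)=0$ and $e_i(t)\ge(t-y_i)^2$, with equality if $z_i\in[0,L]$. Since $B\cap W=\{x\in W:\sum_ie_i(x_i)<\eta^2\}$, we have $J_i=\{e_i<\eta^2\}$. Moreover, $B\cap W$ contains axis-parallel segments through $y$ of lengths $|J_1|,\dots,|J_d|$, and their convex hull has the stated volume. If $z_i\notin[0,L]$, then $y_i\in J_i\cap\{0,L\}$. Finally, $|J_i|\le2\eta$ for all $i$, with equality if $J_i$ contains neither $0$ nor $L$.
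\end{proof}

\subsection{Central limit theorem for the inner part}\label{s:inner}

\begin{lemma}\label{l:innermom}
There is $c_0>0$ such that, with $\|\phi\|_*=\sup_t|\phi(t)|e^{-c_0t^d}$,
\[
\sup_{x\in W}\|D_x\bI^\phi\|_4\le C\|\phi\|_*,\qquad\|\bI^\phi-\E\bI^\phi\|_4\le C\|\phi\|_*\sqrt n,\qquad\E|\bI^\phi|\le C\|\phi\|_*\,n .
\]
\end{lemma}

\begin{proof}
Suppose $\rho(x,\cP_n)>t$. Shrinking an empty ball towards $x$ gives an empty ball of radius $t$ centred in $W\cap\bar B(x,t)$. This set has a $t/2$-net of at most $C$ points, and one of the balls of radius $t/2$ around them is empty. Since $t\le\diam W$, each of these balls meets $W$ in volume at least $ct^d$. Thus $\Prob(\rho>t)\le Ce^{-ct^d}$. By Lemma \ref{l:addone},
\[
|D_x\bI^\phi|\le C\phi^*(\rho)\big(1+\cP_n(\bar B(x,2\rho))\big)^{d+1}.
\]
Split according to the events $\{j-1\le\rho<j\}$ and apply the Cauchy--Schwarz inequality. This bounds the $L^4$ norm of the right side by $C\sum_{j\ge1}\phi^*(j)e^{-cj^d}$, which gives the first claim for small $c_0$. The second follows from \eqref{e:P4}. The same right side bounds the sum of $|\omega(\tau)\phi(R_\tau)|$ over the inner simplices of $\cP_n\cup\{x\}$ with vertex $x$, so the Mecke formula gives the third.
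\end{proof}

Let $N$ be the number of points of $\cP_n$. The parameter $\alpha$ below is needed only for Theorem \ref{t:binomial}.

\begin{prop}\label{p:inner}
Let $\phi$ be regulated with $\log^+|\phi(t)|=o(t^d)$, and let $\alpha\in\R$. Then $\bI^\phi-\alpha N$ satisfies \eqref{e:clt} with some variance $\sigma^2_\alpha(\bH,\phi)<\infty$. We put $\sigma^2(\bH,\phi)=\sigma_0^2(\bH,\phi)$.
\end{prop}

\begin{proof}
First let $\psi$ be a step function of bounded support. Its values at finitely many points almost surely do not matter. So $\bH^\psi-\alpha N$ is a linear combination of finitely many $f_j(t)$ and $\beta_j(t)$, and we apply Theorem \ref{t:PY} to it. The moment condition follows from Lemma \ref{l:addone}(i). By \eqref{e:changed}, $D_0f_j(t)$ depends only on the points in $\bar B(0,2t)$.

The stabilization of $\beta_j(t)$ is known \cite{YSA,HST}, and we recall the reason. Apply \eqref{e:rank} to the \v Cech complex. Once the window contains $\bar B(0,2t)$, the \v Cech faces containing $0$ are fixed. The add-one cost of a rank is the dimension of the span of their boundaries modulo the span of the other boundaries. This non-negative integer can only decrease as the window grows. It therefore takes one and the same value for all windows containing a sufficiently large ball.

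Thus $\bH^\psi-\alpha N$ satisfies \eqref{e:clt}. So does $\bI^\psi-\alpha N$, because $\Var\bO^\psi=O(L^{d-1})$ by Lemma \ref{l:addone}(i) and \eqref{e:P4}.

A regulated function is a uniform limit of step functions on bounded intervals. Hence there are step functions $\psi$ of bounded support with $\|\phi-\psi\|_*$ arbitrarily small. By Lemma \ref{l:innermom}, $n^{-1}\Var(\bI^\phi-\bI^\psi)\le C\|\phi-\psi\|_*^2$ for all $n$. Both statements in \eqref{e:clt} therefore pass from $\psi$ to $\phi$.
\end{proof}

\subsection{Moments of the outer part}\label{s:outer}
Put
\[
\theta=\frac{d-1}{d+1},\qquad g(x)=\min(x,x^\theta),\qquad g_R=g(t_n/R).
\]
Note that $t_n^\theta=L^{d-1}$ and $p_c-\frac\theta2=\frac12-p_c=\frac1{2d+2}$. Let $\cO_R$ be the set of outer simplices of $\cP_n$ with radius greater than $R$. The \emph{$K$-slab} of a facet of $W$ is the set of points of $W$ within distance $KL^{1-d}$ of that facet. It has volume $K$ when $n\ge K$.

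\begin{prop}\label{p:outer}
The following hold for all $R>0$ and $\delta>0$.
\begin{enumerate}
\item $\E\sum_{\tau\in\cO_R}(1+|B_\tau\cap W|)\le Cg_R$.
\item If $|\psi|\le\1_{(R,\infty)}$ and $q\in\{2,4\}$, then $\|\bO^\psi-\E\bO^\psi\|_q\le C\big(g_R^{1/2}+g_R^{1/q}\big)$.
\item $\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\Prob\big(\text{for some }\tau\in\cO_{\delta t_n},\ B_\tau\cap W\text{ lies in no $K$-slab}\big)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: cells.} Let $\tau\subset W$ have $z_\tau\notin W$, and apply Lemma \ref{l:box} to $B_\tau$. Choose $\ell_i\in\{L,L/2,L/4,\dots\}$ with $\ell_i/2<|J_i|\le\ell_i$, and put $j_i=\lfloor\inf J_i/\ell_i\rfloor$. The \emph{shape} of $\tau$ is $\bl=(\ell_1,\dots,\ell_d)$, and its \emph{cell} is the box
\[
Q=W\cap\prod_i[j_i\ell_i,(j_i+2)\ell_i],
\]
labelled by $\bl$ and $(j_i)$. The cell contains $\bar B_\tau\cap W$, and its $i$-th side has length $\ell_i$ or $2\ell_i$.

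Let $\ell$ be the largest and $\ell'$ the smallest entry of $\bl$. Let $\pi\le1$ be the product of the ratios $\ell_i/\ell$ over the other $d-2$ entries, and put $v=\prod_i\ell_i=\pi\ell^{d-1}\ell'$. By Lemma \ref{l:box}, $cv\le|B_\tau\cap W|\le Cv$. The same lemma shows that $j_i\in\{0,L/\ell_i-1\}$ for at least one $i$, and for every $i$ with $\ell_i<\ell$. So at most $C(L/\ell)^{d-1}$ cells of shape $\bl$ can occur.

\emph{Step 2: one shape.} Let $N_Q$ be the number of $\tau\in\cO_R$ with cell $Q$. These simplices are determined by $\cP\cap Q$, and $N_Q\le\cP(Q)^{d+1}$. Apply the Mecke formula to $\E[N_Q\,\cP(Q)^{3(d+1)}]$. The ball $B_\tau$ is empty with probability at most $e^{-cv}$, independently of the points outside it. The volume of the set of tuples with $R_\tau>R$ is bounded in Lemma \ref{l:radius}. We obtain
\[
\E N_Q^4\le C\sum_{m=1}^dv^{m+1}(1+v)^{3(d+1)}e^{-cv}\min\Big(1,\frac{\ell^2}{\ell'R}\Big).
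\]
Put $x=t_n/R$ and $y=(\ell/L)^{d+1}$. Then $\ell^2/(\ell'R)=\pi xy/v$ and $(L/\ell)^{d-1}=y^{-\theta}$. After decreasing $c$, we get
\begin{equation}\label{e:shape}
\sum_{Q\text{ of shape }\bl}(1+v)\,\E N_Q^4\le C\nu_\bl,\qquad\nu_\bl:=ve^{-cv}\,y^{-\theta}\min(1,\pi xy).
\end{equation}

\emph{Step 3: all shapes.} We claim that
\begin{equation}\label{e:shapesum}
\sum_\bl\nu_\bl^{\,a}\le Cg(x)^a\qquad\text{for }a\in\{\tfrac14,\tfrac12,1\}.
\end{equation}
Up to a permutation, a shape is determined by $v$, $y$ and the $d-2$ ratios. With $y$ and the ratios fixed, $v$ runs through part of a geometric progression of ratio $2$, so the sum of $(ve^{-cv})^a$ is at most $C$. Next, $y$ runs through a geometric progression in $(0,1]$. The terms $y^{-\theta}\min(1,\pi xy)$ decay geometrically on both sides of $y=\min(1,1/(\pi x))$, where their value is $g(\pi x)\le\pi^\theta g(x)$. Finally, the sum of $\pi^{a\theta}$ over the dyadic ratios is finite. This proves \eqref{e:shapesum}, and (i) follows by taking $a=1$.

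For (ii), let $S_Q$ be the contribution to $\bO^\psi$ of the simplices with cell $Q$. By Lemma \ref{l:rep}(ii), $S_Q$ is a function of $\cP\cap Q$ and $|S_Q|\le2^dN_Q$. Divide the cells of one shape into $2^d$ classes by the parities of the $j_i$. Cells in one class have disjoint interiors, so their $S_Q$ are independent. Expanding the second and fourth moments and using \eqref{e:shape}, we find that the centred sum over the shape has $L^q$ norm at most $C(\nu_\bl^{1/2}+\nu_\bl^{1/q})$. Now use Minkowski's inequality and \eqref{e:shapesum}.

For (iii), take $R=\delta t_n$, so that $\nu_\bl\le\delta^{-1}ve^{-cv}\pi(\ell/L)^2$. The sum of this bound over the shapes with $v>1/\eta$, $\pi<\eta$ or $\ell<\eta L$ tends to $0$ as $\eta\to0$, uniformly in $n$. Every other shape has $\ell'\le\eta^{-d-1}L^{1-d}$, and hence $\ell'<\ell$ for large $n$. The corresponding projection $J_i$ then contains $0$ or $L$. So $B_\tau\cap W$ lies in a $K$-slab with $K=\eta^{-d-1}$.
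\end{proof}

\begin{cor}\label{c:trunc}
Let $a>\theta/2$, $K\ge1$ and $1\le T\le Kt_n$. If $|\psi(t)|\le\Gamma(1\vee t)^a\1\{t\le T\}$, then
\[
\|\bO^\psi-\E\bO^\psi\|_4\le C_{a,K}\,\Gamma\,T^a(t_n/T)^{\theta/2}.
\]
\end{cor}

\begin{proof}
The radii in $(0,1]$ contribute at most $C\Gamma t_n^{\theta/2}$, by Lemma \ref{l:addone}(i) and \eqref{e:P4}. For $R=2^j<T$, $j\ge0$, we have $1/K\le g_R\le(t_n/R)^\theta$. So the radii in $(R,2R]$ contribute at most $C_{a,K}\Gamma R^a(t_n/R)^{\theta/2}$, by Proposition \ref{p:outer}(ii). These bounds form an increasing geometric progression.
\end{proof}

\subsection{The scaling limit at a facet}\label{s:facet}
In this subsection $\bH$ is $\bM_k$ or $\bB_{k-1}$, with $2\le k\le d$. Near the facet $\{x_d=0\}$ we use the volume preserving coordinates $x=(Lu,L^{1-d}h)$, in which the $K$-slab is $\{h\le K\}$. Put $\eps=n^{-2}$. The circumball of a $d$-simplex $\tau=\{(u_i,h_i)\}$ is $\{q<0\}$, where
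\begin{equation}\label{e:q}
q(u,h)=|u|^2+\eps h^2-2\langle a,u\rangle+2rh+b
\end{equation}
and $(a,r,b)$ is determined by the linear equations $q(u_i,h_i)=0$. In the original coordinates,
\begin{equation}\label{e:centre}
z_\tau=(La,-t_nr),\qquad(R_\tau/t_n)^2=(r+\eps h_0)^2+\eps|u_0-a|^2 .
\end{equation}
The barycentric coordinates of $z_\tau$ are $\lambda_i/\eps$, where
\begin{equation}\label{e:bary}
\sum_i\lambda_i=\eps,\qquad\sum_i\lambda_iu_i=\eps a,\qquad\sum_i\lambda_ih_i=-r .
\end{equation}
For $\eps=0$, \eqref{e:q} and \eqref{e:bary} are the equations that define $q_\tau$ and $s(\tau)$ for a cap.

\begin{lemma}\label{l:lower}
For all $n\ge1$ and $A\ge1$, with probability at least $c/A$ there is $\tau\in\cO_{At_n}$ with $\omega(\tau)\ge1$. Likewise, $\Prob(\xi_k((A,\infty))\ge1)\ge c/A$.
\end{lemma}

\begin{proof}
We treat all $\eps\in[0,1]$ together. Let $o$ be the centre of $[0,1]^{d-1}$ and let $\bar u_0,\bar u_1=o\pm e_1/4$. Let $\bar u_2,\dots,\bar u_d$ be the vertices of a regular simplex in $o+e_1^\perp$ with centre $o$ and circumradius $1/8$; if $d=2$, let $\bar u_2=o$. For $(u_i)$ in a small closed neighbourhood of $(\bar u_i)$, the system
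\begin{equation}\label{e:zeta}
\sum_i\zeta_i=0,\qquad\sum_i\zeta_iu_i=0,\qquad\sum_i\zeta_i|u_i|^2=1
\end{equation}
is non-singular, and its solution has $\zeta_0,\zeta_1>0>\zeta_2,\dots,\zeta_d$. Fix a small $\eta=\eta(d)>0$, and take heights $h_i\in(0,\eta)$ such that
\[
0<\Delta:=-\sum_i\zeta_ih_i<\frac1{4A}.
\]
The hyperplane $\Delta=0$ passes through the centre of $(0,\eta)^{d+1}$, so these heights have measure at least $c/A$. The $1$-slab has volume $1$. Hence, with probability at least $c/A$, its Poisson points form exactly one such set $\tau$.

Summing the equations $q(u_i,h_i)=0$ with weights $\zeta_i$ gives $2r\Delta=1+\eps\sum_i\zeta_ih_i^2\ge\frac12$. Thus $r>A$ and $1/r=O(\eta)$. The affine function $(b-2\langle a,u\rangle)/r$ is then $O(\eta)$ at each $u_i$, so $a/r$ and $b/r$ are $O(\eta)$. For small $\eta$ it follows that $q>0$ on $[0,1]^{d-1}\times[1,\infty)$. So $\tau$ is a cap if $\eps=0$. If $\eps=n^{-2}$, then $\tau\in\cO_{At_n}$ by \eqref{e:centre}.

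Summing the same equations with weights $\lambda_i$ gives
\[
\sum_i\lambda_i(|u_i|^2+\eps h_i^2)=2r^2+\eps(2|a|^2-b).
\]
Together with the first two equations of \eqref{e:bary}, this shows that $\lambda/(2r^2)$ solves an $O(\eta)$ perturbation of \eqref{e:zeta}. For small $\eta$ it has the same signs as $\zeta$. Hence $s(\tau)=d-1$, and the coefficient of $\tau$ is $\binom{d-2}{d-k}\ge1$.
\end{proof}

Let $\xi_{k,n}=\sum_\tau\omega(\tau)\delta_{R_\tau/t_n}$, where the sum is over the outer simplices of $\cP_n$.

\begin{prop}\label{p:limit}
For every $\delta>0$, almost surely only finitely many caps have $r>\delta$. Let $J=(\delta,A]$ or $J=(\delta,\infty)$. Let $\psi_n\to\psi$ locally uniformly on $(0,\infty)$, with $\psi$ continuous. Then, for $\phi$ as in Proposition \ref{p:inner},
\[
\Big(\frac{\bI^\phi-\E\bI^\phi}{\sqrt n},\ \int_J\psi_n\,d\xi_{k,n}\Big)\Rightarrow\Big(\sigma(\bH,\phi)\,G,\ \int_J\psi\,d\xi_k\Big),
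\]
where $G$ and $\xi_k$ are independent.
\end{prop}

\begin{proof}
Fix $K$. For the moment keep only the outer simplices for which $B_\tau\cap W$ lies in a $K$-slab, and only the caps with $\min_uq_\tau(u,K)>0$, the minimum being over $[0,1]^{d-1}$.

Consider one facet. For all $n\ge K$ we may take the rescaled points in its slab to be the same finite set $\Pi\cap\{h\le K\}$. Let $\tau$ be a subset of it, and let $n\to\infty$. If $\dim\tau<d$, the $u_i$ are affinely independent. Solving \eqref{e:q} with $r=0$ then gives a sphere through $\tau$ of radius $O(L)$, so $R_\tau/t_n\to0$. If $\dim\tau=d$, the solutions of \eqref{e:q} and \eqref{e:bary} converge to those for $\eps=0$, and $R_\tau/t_n\to|r(\tau)|$.

Almost surely, $|r(\tau)|$ is neither $0$ nor an endpoint of $J$, no limiting $\lambda_i$ vanishes, and $q_\tau$ vanishes at no other point of $\Pi$. Also $\min_uq_\tau(u,K)\ne0$ almost surely, because translating $\tau$ upwards by $t$ subtracts $2r(\tau)t$ from $q_\tau$. If $r(\tau)<0$, then $B_\tau$ contains the point $(u_0,K+1)$ for large $n$, and $\tau$ is not kept. If $r(\tau)>0$, then for large $n$ we have $z_\tau\notin W$ and $q$ is increasing in $h\ge0$. In that case $B_\tau\cap W$ lies in the slab exactly when $\min_uq(u,K)\ge0$. So for large $n$ the kept simplices with $R_\tau/t_n\in J$ are exactly the kept caps with $r(\tau)\in J$, and they have the same values of $s$. The corresponding integrals converge almost surely.

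For large $n$, two different slabs meet in volume at most $K^2/n$. So the $2d$ rescaled configurations are within $o(1)$ of independent ones in total variation, and with probability tending to one no simplex is counted twice.

Let $S$ be the union of the slabs and put $\bI'=\E[\bI^\phi\mid\cP_n\setminus S]$. The Poincar\'e inequality, applied conditionally on $\cP_n\setminus S$, and Lemma \ref{l:innermom} give $\E(\bI^\phi-\bI')^2\le CK\|\phi\|_*^2$. Since $\bI'$ is independent of the points in the slabs, Proposition \ref{p:inner} gives the joint convergence for the kept simplices.

By Fatou's lemma and Proposition \ref{p:outer}(i), the expected number of kept caps with $r>\delta$ is at most $Cg(1/\delta)$, for every $K$. Each cap is kept for all large $K$, which proves the first claim. Now let $K\to\infty$ and use Proposition \ref{p:outer}(iii).
\end{proof}

\subsection{Proofs of Theorems \ref{t:clt} and \ref{t:heavy} and Corollary \ref{c:power}}\label{s:mainproofs}

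\begin{proof}[Proof of Theorem \ref{t:clt}\textup{(i)} and \textup{(iii)}]
For $\bH=\bL_k$ there is no outer part, so (iii) is Proposition \ref{p:inner}. For (i) it remains to show that $\Var\bO^\phi=o(n)$. Put $x_j=2^{-j}t_n$ and $\eta_j=2^{-jp_c}\phi^*(2^{j+1})$, so that $\eta_j\to0$. Split the radii into $(0,1]$ and the intervals $(2^j,2^{j+1}]$. Corollary \ref{c:trunc} with $T=1$ and Proposition \ref{p:outer}(ii) give
\[
\Big(\frac{\Var\bO^\phi}n\Big)^{1/2}\le o(1)+C\sum_{j\ge0}\eta_j\,x_j^{-p_c}g(x_j)^{1/2}
=o(1)+C\sum_{j\ge0}\eta_j\min(x_j,x_j^{-1})^{1/(2d+2)} .
\]
The coefficients of the $\eta_j$ have a bounded sum, and each tends to $0$ as $n\to\infty$. So the right side tends to $0$. The positivity of $\sigma^2$ is Proposition \ref{p:var} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clt}\textup{(ii)}]
Suppose that $(\bH^\phi-a_n)/b_n\Rightarrow G$ but $\limsup\phi(t)t^{-p_c}>0$. Put $\Gamma(T)=\sup_{1\le t\le T}\phi(t)t^{-p_c}$. There are $\kappa>0$ and $T_j\to\infty$ with
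\[
\phi(T_j)\ge\kappa\,\Gamma(T_j)\,T_j^{p_c}>0 .
\]
This is immediate if $\Gamma$ is bounded. Otherwise choose $T_j\in[1,j]$ with $\phi(T_j)T_j^{-p_c}\ge\Gamma(j)/2$.

By Proposition \ref{p:outer}(i), we can fix $K=K(d)\ge1$ with $\Prob(\cO_{Kt_n}\ne\emptyset)\le1/8$ for all $n$. Let $A\ge K$, and let $n=n_j$ be the largest index with $At_n\le T_j$. Then $T_j\le2At_n$ for large $j$. Put
\[
\psi=\phi\1_{(0,Kt_n]},\qquad\mu_j=\E\bH^\psi,\qquad v_j=\Gamma(T_j)\sqrt n .
\]
We have $\psi(t)\le\Gamma(T_j)(1\vee t)^{p_c}$ and $\phi(T_j)\ge\kappa A^{p_c}v_j$. For large $j$, $\bH^\phi-\bH^\psi$ is the sum of the non-negative contributions of $\cO_{Kt_n}$. So Lemma \ref{l:innermom}, Corollary \ref{c:trunc} and Lemma \ref{l:lower} give, for all $x>0$,
\begin{equation}\label{e:three}
\begin{gathered}
\Prob(|\bH^\psi-\mu_j|>xv_j)\le(C_1/x)^4,\qquad\Prob(\bH^\phi\ne\bH^\psi)\le1/8,\\
\Prob(\bH^\phi-\bH^\psi\ge\kappa A^{p_c}v_j)\ge c_1/A,
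\end{gathered}
\end{equation}
where $c_1$ and $C_1$ depend only on $d$.

By the first two bounds, $\bH^\phi$ lies within $2C_1v_j$ of $\mu_j$ with probability at least $13/16$. Since $\Prob(G\le1/2)<0.7$, this interval must contain $a_n\pm b_n/2$ for large $j$. Hence $b_n\le4C_1v_j$ and $a_n\le\mu_j+2C_1v_j$. By the first and third bounds,
\[
\Prob\big(\bH^\phi\ge\mu_j+\tfrac12\kappa A^{p_c}v_j\big)\ge c_1A^{-1}-(2C_1/\kappa)^4A^{-4p_c}.
\]
As $4p_c\ge4/3$, the right side is at least $c_1/(2A)$ for large $A$. Letting $j\to\infty$, we obtain $\Prob\big(G\ge\kappa A^{p_c}/(8C_1)-\frac12\big)\ge c_1/(2A)$ for all large $A$. This contradicts the Gaussian tail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:heavy}]
Let $0<\delta<A<\infty$. By Proposition \ref{p:outer}, the masses $\xi_{k,n}((\delta,A])$ are bounded in $L^4$. So for $J=(\delta,A]$ the means of the integrals in Proposition \ref{p:limit} converge, and $L^4$ bounds pass to the limit by Fatou's lemma. In particular, by Corollary \ref{c:trunc}, for $0<\delta'<\delta\le1$ the centred version of $\int_{(\delta',\delta]}r^p\,d\xi_k$ has $L^4$ norm at most $C\delta^{p-\theta/2}$. So the limit \eqref{e:Z} exists, and the part of it coming from $(0,1]$ converges in $L^4$.

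Fix $a\in(\theta/2,p)$. By the uniform convergence theorem and Potter's bounds \cite[Theorems 1.5.2 and 1.5.6]{BGT}, $\psi_n(r):=\phi(t_nr)/\phi(t_n)$ converges to $r^p$ locally uniformly, and for large $n$
\begin{equation}\label{e:potter}
|\phi(t)|\le C\phi(t_n)\,t_n^{-a}(1\vee t)^a\qquad(0<t\le t_n).
\end{equation}
For bounded $t$ this uses that $\phi(t_n)t_n^{-a}\to\infty$. For $\delta\in(0,1)$ and large $n$, put $\chi=\phi\1_{(0,\delta t_n]}$ and write
\[
\frac{\bH^\phi-a_n}{\phi(t_n)}=\frac{\bI^\phi-\E\bI^\phi}{\phi(t_n)}
+\Big(\int_{(\delta,\infty)}\psi_n\,d\xi_{k,n}-\E\int_{(\delta,1]}\psi_n\,d\xi_{k,n}\Big)
+\frac{\bO^\chi-\E\bO^\chi}{\phi(t_n)} .
\]
Proposition \ref{p:limit} gives the joint limit of the first two terms. The third has $L^4$ norm at most $C\delta^{a-\theta/2}$, by \eqref{e:potter} and Corollary \ref{c:trunc}. Letting $n\to\infty$ and then $\delta\to0$ proves the convergence to $Y$.

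For $A\ge1$ put $Y_A=Y-\int_{(A,\infty)}r^p\,d\xi_k$. We have seen that $Y_1\in L^4$. Propositions \ref{p:outer} and \ref{p:limit} give $\|\xi_k((A,\infty))\|_4\le CA^{-1/4}$. Hence $\Prob(Y\ne Y_A)\le C/A$. Summing over dyadic intervals and using $p>1/4$, we also get $\|Y_A\|_4\le CA^{p-1/4}$. Thus $\Prob(Y>A^p)\le C/A$. In the other direction, Lemma \ref{l:lower} gives
\[
\Prob(Y>A^p/2)\ge\Prob\big(\xi_k((A,\infty))\ge1\big)-\Prob(Y_1\le-A^p/2)\ge cA^{-1}-CA^{-4p}.
\]
Since $4p>1$, the tail estimate follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:power}]
All coefficients $\omega(\tau)$ are non-negative, so Lemma \ref{l:lower} gives $\Prob(\bH^\phi>(At_n)^p)\ge c/A$. The $q$-th moment is therefore infinite if $pq\ge1$. If $pq<1$, bound $\bH^\phi$ by $2^d$ times the sum of $R_\tau^p$ over all simplices with vertices in $\cP_n$. There are at most $N^{d+1}$ of these, and conditioning on $N$ and using Lemma \ref{l:radius} shows that the moment is finite.

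Now let $p>d/(d+1)$, so that also $p>\theta$. Then $\E\bI^\phi=O(n)=o(t_n^p)$ by Lemma \ref{l:innermom}. Summing Proposition \ref{p:outer}(i) over dyadic intervals gives $\E\int_{(0,\delta]}r^p\,d\xi_{k,n}\le C\delta^{p-\theta}$. The same bound holds for $\xi_k$ by Fatou's lemma. Proposition \ref{p:limit} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:binomial}}\label{s:binomial}
We follow the de-Poissonization scheme of \cite{KL,PY}, but bound the increments on average, so that strong stabilization is not needed. Let $X_1,X_2,\dots$ be independent uniform points in $W$ and put $\X_i=\{X_1,\dots,X_i\}$. Take $\cP_n=\X_N$, with $N$ independent of the $X_i$. Let $\cJ=\{i:|i-n|\le M\sqrt n\}$, so that $\Prob(N\notin\cJ)\le M^{-2}$. For large $n$, Stirling's formula gives $\Prob(N=i)\ge c_Mn^{-1/2}$ for $i\in\cJ$. Hence, for every measurable $F\ge0$,
\begin{equation}\label{e:depo}
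\sum_{i\in\cJ}\E F(X_{i+1},\X_i)\le C_Mn^{-1/2}\int_W\E F(x,\cP_n)\,dx .
\end{equation}

\emph{The outer part.} Let $F(x,\X)$ count the outer simplices of radius greater than $R$ that are created or destroyed by adding $x$ to $\X$. By the Mecke formula and Proposition \ref{p:outer}(i), the integral in \eqref{e:depo} is at most $Cg_R$. Taking $R=t_n$ shows that, with probability tending to one, $\X_n$ and $\cP_n$ have the same outer simplices of radius greater than $t_n$.

Next let $|\psi(t)|\le\Gamma(1\vee t)^a\1\{t\le t_n\}$, where $a>\theta/2$. Use the same bound for dyadic $R$, and Lemma \ref{l:addone}(i) for radii up to $1$. Since $(t_n/R)^{\theta/2}\le L^{(d-1)/2}$ for $R\ge1$, we get
\begin{equation}\label{e:outerdepo}
\E\big[|\bO^\psi(\X_n)-\bO^\psi(\cP_n)|;\,N\in\cJ\big]\le\frac{C_{a,M}\Gamma}{\sqrt n}\sum_{1\le R=2^j\le t_n}R^a\Big(\frac{t_n}R\Big)^\theta\le C_{a,M}\,\Gamma\,t_n^aL^{-1/2}.
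\end{equation}
So $\bO^\phi(\X_n)-\bO^\phi(\cP_n)$ is $o_\Prob(\sqrt n)$ in Theorem \ref{t:clt}(i). By \eqref{e:potter}, it is $o_\Prob(\phi(t_n))$ in Theorem \ref{t:heavy}.

\emph{The inner part.} We claim that for $\phi$ as in Proposition \ref{p:inner} there is a constant $\alpha(\phi)$ with
\begin{equation}\label{e:linear}
\bI^\phi(\cP_n)-\bI^\phi(\X_n)=\alpha(\phi)(N-n)+o_\Prob(\sqrt n).
\end{equation}
First let $\psi$ be a step function of bounded support, and put $\alpha(\psi)=\E D_\infty\bH^\psi$. By \eqref{e:outerdepo} we may replace $\bI^\psi$ by $\bH^\psi$. Up to the sign of $N-n$, the left side of \eqref{e:linear} is then the sum of $D_{X_{i+1}}\bH^\psi(\X_i)$ over $N\wedge n\le i<N\vee n$. Let $Q$ be a cube centred at $0$, and replace each summand by
\[
\Delta_i=D_{X_{i+1}}\bH^\psi\big(\X_i\cap(X_{i+1}+Q)\big).
\]
By \eqref{e:depo} and the stabilization and moment bounds in the proof of Proposition \ref{p:inner}, the mean absolute error on $\{N\in\cJ\}$, divided by $\sqrt n$, tends to $0$ as $n\to\infty$ and then $Q\uparrow\R^d$.

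For fixed $Q$, the $\Delta_i$, $i\in\cJ$, have bounded fourth moments by Lemma \ref{l:addone}(i). For distinct $i,j\in\cJ$, the cubes around $X_{i+1}$ and $X_{j+1}$ are disjoint and contained in $W$ with probability tending to one. By Poisson approximation in these two cubes, $(\Delta_i,\Delta_j)$ converges in law, uniformly in $i$ and $j$, to two independent copies of $D_0\bH^\psi(\cP\cap Q)$. Let $\alpha_Q$ be the mean of this variable. It follows that the sum of the $\Delta_i-\alpha_Q$ has second moment $o(n)$ on $\{N\in\cJ\}$. Since $\alpha_Q\to\alpha(\psi)$, this proves \eqref{e:linear} for $\psi$.

By Lemmas \ref{l:addone}(i) and \ref{l:innermom}, $|\alpha(\psi)|\le C\|\psi\|_*$, so the linear functional $\alpha$ extends by continuity to $\phi$. Applying \eqref{e:depo} to $F=|D_x\bI^{\phi-\psi}|$ then gives \eqref{e:linear} in general. The limit theorems now follow with $\tilde\sigma^2=\sigma^2_{\alpha(\phi)}(\bH,\phi)$, since the proof of Proposition \ref{p:limit} applies equally to $\bI^\phi-\alpha N$. Positivity is again Proposition \ref{p:var}.

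\emph{The converse.} It suffices to prove \eqref{e:three} for $\X_n$, with the same $\mu_j$, a larger $C_1$ and errors $o(1)$. The last two bounds transfer because they concern outer simplices of radius greater than $t_n$. For the first, take $M=1$. The event $\{N\in\cJ\}$ is independent of $\X_n$ and has probability at least $1/2$ for large $n$, so we may restrict to it at the cost of a factor $2$. The outer parts for $\X_n$ and $\cP_n$ differ by $o_\Prob(v_j)$, as shown above. For the inner parts, H\"older's inequality, \eqref{e:depo} with $F=|D_x\bI^\psi|^4$ and Lemma \ref{l:innermom} give
\[
\E\big[|\bI^\psi(\X_n)-\bI^\psi(\cP_n)|^4;\,N\in\cJ\big]\le Cv_j^4 .
\]
Markov's inequality and the first bound for $\cP_n$ complete the proof. \qed

\subsection{Proof of the variance lower bound}\label{s:var}

\begin{prop}\label{p:var}
In Proposition \ref{p:inner}, if $\phi$ is not almost everywhere constant, then $\sigma_\alpha^2(\bH,\phi)>0$ for every $\alpha$.
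\end{prop}

\begin{proof}
We condition on shielded local configurations, as Avram and Bertsimas \cite{AB} do.

\emph{Step 1: a configuration.} Let $\Y_0$ be a generic set close to the vertex set of a regular $k$-simplex. Just below the radius $R_{\Y_0}$, its \v Cech complex is the boundary of that simplex. So $\beta_{k-1}$ drops at $R_{\Y_0}$ and, if $k\ge2$, rises at a smaller radius. Add $d+1$ distant points whose convex hull contains $\Y_0$ in its interior, and call the result $\Y$. The Voronoi cells in $\Y$ of the points of $\Y_0$ are bounded. Choose $\Lambda$ so large that $B(0,\Lambda-4)$ contains $\Y$ and every closed ball that meets $\Y_0$ and has no point of $\Y$ in its interior. Let $\Sigma$ be the sphere of radius $\Lambda$ about $0$. Choose a finite set $\cS$ of points at distance less than $1$ from $\Sigma$ whose open unit balls cover $\Sigma$. We may assume that $\Y\cup\cS$ is generic.

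Up to the radius $R_{\Y_0}$, the balls around $\Y_0$ do not meet the other balls. By Lemma \ref{l:rep}, some Gabriel simplex of $\Y\cup\cS$ contained in $\Y_0$ therefore has $\omega\ne0$. Among the Gabriel simplices that contain it and have $\omega\ne0$, let $\tau_0$ be maximal under inclusion. By the choice of $\Lambda$, $\tau_0\subset\Y$.

Let each point of $\Y\cup\cS$ vary in a small ball, and let $U$ be the product of these balls. We take the balls so small that the stated inclusions of $\Y$ and $\cS$, the covering of $\Sigma$, the Gabriel simplices, the sets $\tau^+$ and the order of all radii persist. The coefficients are then constant on $U$, and for all $a>0$
\begin{equation}\label{e:local}
\bH^\phi(a\mathbf y)=\sum_\tau\omega(\tau)\,\phi(aR_\tau(\mathbf y)),\qquad\mathbf y\in U .
\end{equation}
We claim that, for some $a$, this is not almost everywhere equal to a function of the points of $\cS$ alone. Otherwise, choose two positions for each vertex of $\tau_0$ and take the alternating sum of \eqref{e:local} over all combinations. This sum vanishes almost everywhere. By maximality, all terms other than that of $\tau_0$ cancel in it. Lemma \ref{l:mixed} then shows that $\phi$ is almost everywhere constant, a contradiction. Fix $a$ as in the claim.

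\emph{Step 2: shielding.} Let $\Y'\cup\cS'$ be a configuration in $U$, and let $\cZ$ be a finite set outside $B(0,\Lambda+4)$, with the union generic. Suppose that $B(z,R)$ contains no point of $\cS'$ and that its closure contains a point $y\in\Y'\cup\cZ$. Then $z$ and $y$ lie strictly on the same side of $\Sigma$. Indeed, a point of $\Sigma$ on the segment from $z$ to $y$ would be within $R-4$ of $z$, and within $1$ of a point of $\cS'$.

Consequently, the Gabriel simplices centred inside $\Sigma$ do not depend on $\cZ$, and the others do not depend on $\Y'$. So each $f_j(t)$ is the sum of a function of $(\Y',\cS')$ and a function of $(\cS',\cZ)$. The same is true of $\beta_j(t)$. For $t\le1$, this is because the balls around $\Y'$ are disjoint from the others. For $t>1$, the set $U_t$ contains $\Sigma$. Its complement in $\R^d\cup\{\infty\}$ is then the disjoint union of an open set inside $\Sigma$, which does not depend on $\cZ$, and an open set outside $\Sigma$, which does not depend on $\Y'$. The claim for $\beta_j(t)$ follows by Alexander duality. Hence $\bH^\psi(\Y'\cup\cS'\cup\cZ)-\bH^\psi(\Y'\cup\cS')$ does not depend on $\Y'$, for any $\psi$. We use this with $\psi(t)=\phi(at)$.

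\emph{Step 3: conditioning.} For large $n$, place at least $cn$ disjoint balls of radius $a(\Lambda+4)$ in $W$. Call one of them \emph{good} if its Poisson points, seen from its centre, form a configuration in $aU$. This has a fixed positive probability. Condition on the set of good balls, and on all points except those playing the role of $\Y$ in a good ball. By Step 2, $N$ and $\bO^\phi$ are now constant. Moreover, $\bH^\phi$ is a constant plus a sum of independent variables \eqref{e:local}, one for each good ball. By Step 1, the conditional variance of each has the same positive mean. Thus $\Var(\bI^\phi-\alpha N)\ge cn$.
\end{proof}

\appendix
\section{Two computations with circumradii}

\begin{lemma}\label{l:radius}
Let $1\le m\le d$, and let $\tau$ consist of $m+1$ independent uniform points in a box whose side lengths lie between $\ell'$ and $2\ell$. Then $\Prob(R_\tau>R)\le C\ell^2/(\ell'R)$.
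\end{lemma}

\begin{proof}
Adding vertices does not decrease $R_\tau$, so we may take $m=d$. After a translation, write the vertices as $x_i=Tu_i$, where $T$ is the diagonal matrix of side lengths and the $u_i$ are uniform in $[0,1]^d$. Let $V$ be the matrix with rows $u_i-u_0$, $1\le i\le d$. The centre solves $2VT(z_\tau-x_0)=(|x_i-x_0|^2)_i$, so Cramer's rule gives $R_\tau\le C\ell^2/(\ell'|\det V|)$.

Now $|\det V|=\delta_1\cdots\delta_d$, where $\delta_j$ is the distance from $u_j$ to the affine hull of $u_0,\dots,u_{j-1}$. Given these earlier points, $\delta_j\le t$ has probability at most $Ct^{d-j+1}$. So $\delta_j^{-1}$ has bounded conditional mean for $j<d$, and
\[
\Prob(|\det V|\le t)\le Ct\,\E\big[(\delta_1\cdots\delta_{d-1})^{-1}\big]\le Ct .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:mixed}
Let $d\ge2$ and $1\le m\le d$. Let $V_0,\dots,V_m$ be open balls in $\R^d$ such that every $y\in V=\prod_iV_i$ is affinely independent, and let $R(y)$ be its smallest circumradius. Let $\phi$ be regulated. Suppose that for every $a>0$
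\[
\sum_{e\in\{0,1\}^{m+1}}(-1)^{e_0+\dots+e_m}\,\phi\big(aR(y_0^{e_0},\dots,y_m^{e_m})\big)=0
\]
for almost all $(y^0,y^1)\in V\times V$. Then $\phi$ is almost everywhere constant.
\end{lemma}

\begin{proof}
For $\chi\in C_c^\infty(0,\infty)$, the function $\psi(t)=\int\phi(bt)\chi(b)\,db$ is smooth on $(0,\infty)$ and bounded near $0$. It suffices to show that every such $\psi$ is constant. By Fubini's theorem, $\psi$ also satisfies the hypothesis. Fix a unit vector $v$ and let $\partial_i$ be the derivative in $y_i$ in the direction $v$. Then
\begin{equation}\label{e:mixed}
\partial_0\cdots\partial_m\,\psi(aR(y))=0\qquad(y\in V,\ a>0).
\end{equation}
If $m=1$, choose $v$ orthogonal to $y_0-y_1$. The left side is then $-a\psi'(aR)/(4R)$, so $\psi'=0$.

Let $m\ge2$. Restrict all points to the flat spanned by the centres of the $V_i$, identify it with $\R^m$, and take $v$ in it. Let $S$ be the matrix with rows $y_i-y_0$, let $b=(|y_i-y_0|^2)_i$, and put $P=\frac14|\adj(S)\,b|^2$. The function $\kappa=\det S/\sqrt P$ is smooth where $P>0$. By Cramer's rule, and after choosing the orientation, $\kappa=1/R$ on $V$. Put $F(x)=\psi(1/x)$. By the chain rule, \eqref{e:mixed} reads
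\[
\sum_{j=1}^{m+1}a^jF^{(j)}(a\kappa)\,E_j=0,
\]
where $E_j$ is a sum of products of $j$ derivatives of $\kappa$, and $E_{m+1}=\prod_i\partial_i\kappa$. Fix $x>0$ and take $a=x/\kappa(y)$. Then on $V$
\begin{equation}\label{e:rational}
\sum_{j=1}^{m+1}x^jF^{(j)}(x)\,E_j/\kappa^j=0 .
\end{equation}
Since $\kappa^2$ is a rational function of $y$, so is each $E_j/\kappa^j$. Hence \eqref{e:rational} holds wherever $P>0$ and $\det S\neq0$.

Multiply \eqref{e:rational} by $\kappa^{m+1}$. Let $y$ tend to a configuration of $m+1$ points in the hyperplane $v^\perp$ of $\R^m$ which lie on no sphere and any $m$ of which are affinely independent. There $S$ has rank $m-1$ and $b$ is not in its range, so $P>0$ and $\kappa=0$. Also $\partial_i\det S\ne0$ for every $i$, so $E_{m+1}\ne0$. In the limit only the term $j=m+1$ remains, and therefore $F^{(m+1)}(x)=0$. Thus $F$ is a polynomial. It is bounded as $x\to\infty$, so it is constant.
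\end{proof}

\end{document}
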